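\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{examples}[lemma]{Examples}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\KB}{\mathsf{KB}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Idl}{\operatorname{Idl}}

\begin{document}

\title[Near-inverse semirings]{Near-inverse semirings and non-commutative Stone duality without the \'etale hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Stone duality of Lawson and Lenz from \'etale groupoids to all sober groupoids whose compact-open sets form a basis closed under multiplication.
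The dual objects are the distributive involutive semirings $S$ that satisfy local forms of two inverse semigroup identities and are firm, meaning that $S\otimes_S S\cong S$.
The morphisms include all coherent continuous functors.
Firmness cannot be omitted in general, but it is automatic when the space of identities is Hausdorff.
The proof also gives a duality for locally compact open groupoids with a Hausdorff space of identities.
We show further that the multiplicativity axiom of Protin and Resende is equivalent to firmness, and that $Q\otimes_Q Q$ is the quantale of an open localic groupoid for every open quantal frame $Q$.
\end{abstract}

\maketitle

\section{Introduction}

Lawson and Lenz \cite{LL} showed that distributive inverse semigroups are dual to \'etale groupoids with a spectral space of identities.
In this paper we remove the \'etale hypothesis.
Call a topological groupoid {\em coherent} if it is sober and its compact-open subsets form a basis that is closed under subset multiplication.
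The groupoids of \cite{LL} are coherent.
So are totally disconnected locally compact groups, the transformation groupoids of their actions on Boolean spaces, and the pair groupoid of the Cantor set, although these may have no non-empty open local bisections.
We prove a Stone duality for all coherent groupoids.
We first review earlier work, then fix definitions, and then summarize the results.

\subsection{Historical background}

Non-commutative Stone duality was proved for Boolean inverse monoids with meets by Lawson \cite{Law}, and for distributive inverse semigroups by Lawson and Lenz \cite{LL,LL2}.
Its point-free counterpart is Resende's correspondence between \'etale localic groupoids and inverse quantal frames \cite{R1}.
Kudryavtseva and Lawson \cite{KL} passed from groupoids to categories, and from covering functors to relational covering morphisms.
Bice and Starling \cite{BS} treated locally compact, locally Hausdorff \'etale groupoids.
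Cockett and Garner \cite{CG} and Kudryavtseva \cite{Ku} allowed categories that are \'etale on one side only.
In each of these dualities the domain map is a local homeomorphism.

Outside the \'etale case there are two lines of work.
A totally disconnected locally compact group can be recovered from its compact-open cosets; see Melnikov and Nies \cite{MN}.
We shall see that coherent groupoids need not have enough cosets for this method.
The work closest to ours is that of Protin and Resende \cite{PR}, who identified open localic groupoids with the {\em multiplicative} open quantal frames.
Multiplicativity is the assumption that the product of the quantale comes from a map of locales.
It is automatic in the \'etale case.
In general, \cite{PR} gives conditions for it that are sufficient but not necessary, and it remains an axiom in the later account of Quijano and Resende \cite{QR}.

We show that multiplicativity is equivalent to a standard condition on the multiplication alone.
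This is {\em firmness}, which goes back to Quillen's work on non-unital rings; see \cite{LMR} for semigroups.
The proof passes through a Frobenius law.
Such laws were connected with discrete groupoids in \cite{HCC} and with firm rings in \cite{BG}.
The construction of a groupoid by multiplying filters is taken from \cite{LL}.
Our morphisms combine the relational morphisms of \cite{KL} with the lax homomorphisms used by Resende \cite{R2} for \'etale groupoids.
We deal only with groupoids, and do not generalize the results on categories in \cite{KL,CG,Ku}.

\subsection{Preliminaries}

A groupoid $G$ has set of identities $G_o$, and we put $\dd(g)=g^{-1}g$ and $\rr(g)=gg^{-1}$.
A {\em hom-set} is a set $\rr^{-1}(x)\cap\dd^{-1}(y)$.
A topological groupoid is {\em open} if $\dd\colon G\to G_o$ is an open map.
We write $\Omega(G)$ for its open sets and $\K(G)$ for its compact-open sets, and we put $a^*=a^{-1}$ for $a\subseteq G$.
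The filter of open neighbourhoods of $g$ is $F_g$, and $g\sqsubseteq h$ means that $F_g\subseteq F_h$.
Compact sets need not be Hausdorff.
A space is {\em locally compact} if each point has a basis of compact neighbourhoods.

\begin{lemma}\label{le:top} Let $G$ be a topological groupoid.
\begin{enumerate}
\item $G$ is open if and only if products of open sets are open. In particular, coherent groupoids are open.
\item If $G$ is $T_0$, then its hom-sets are Hausdorff. If in addition $G_o$ is Hausdorff, then $G$ is sober.
\item If $G$ is sober, then so is $G_o$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The multiplication map is a pullback of $\dd$. Conversely, $\dd(a)=a^*a\cap G_o$.

(2) A non-empty hom-set is homeomorphic to a $T_0$ topological group.
If $G_o$ is Hausdorff, then every irreducible subset of $G$ lies in a hom-set, and so is a point.

(3) The space $G_o$ is a retract of $G$.
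\end{proof}

The top of a frame is denoted by $\top$, and $\mathbf 2=\{0,1\}$.
Filters are non-empty but may be improper.
A {\em point} of a frame is a completely prime filter.
A filter is {\em Scott-open} if it meets every directed set whose join it contains; points are Scott-open.
We write $a\ll b$ if every directed set with join above $b$ has a member above $a$.
A frame is {\em continuous} if each $b$ is the join of the elements $a\ll b$.
For the following, see \cite[Sections I-3 and V-5]{GH}.

\begin{proposition}\label{prop:frames}\mbox{}
\begin{enumerate}
\item If $F$ is a Scott-open filter in a frame and $c\notin F$, then some point contains $F$ and omits $c$.
\item In a continuous frame, a filter $F$ is Scott-open if and only if for each $a\in F$ there is $a'\in F$ with $a'\ll a$. If $a'\ll a$, then there is a Scott-open filter $F$ with $a\in F\subseteq (a')^{\uparrow}$.
\item Up to isomorphism, the continuous frames are the topologies of the locally compact sober spaces.
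\end{enumerate}
\end{proposition}

By an {\em involutive semiring} we mean a join-semilattice $S$ with zero, with an associative multiplication that preserves finite joins in each variable, and with an involution $a\mapsto a^*$ that preserves joins and reverses products.
Joins include the empty join, and no identity is assumed.
We call $S$ {\em distributive} if $c\le a\vee b$ implies that $c=a'\vee b'$ for some $a'\le a$ and $b'\le b$.
In that case the ideals of the semilattice form a frame $\Idl(S)$, whose compact elements are the principal ideals \cite{Gr}.

A {\em near-inverse semiring} is a distributive involutive semiring in which the following hold for all $a$ and $b$.
\begin{description}
\item[{\rm (S1)}] $a\le aa^*a$, and $a$ is a finite join of elements $x$ such that $xx^*x\le a$.
\item[{\rm (S2)}] $ab$ is a finite join of elements $xb$ such that $x\le a$ and $x^*x\le bb^*$.
\end{description}
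In an inverse semigroup one term suffices: $x=a$ in (S1), and $x=abb^{-1}$ in (S2).

A map $\beta$ from $S\times S$ to a join-semilattice with zero is {\em balanced} if it preserves finite joins in each variable and $\beta(ab,c)=\beta(a,bc)$.
We say that $S$ is {\em firm} if every balanced map has the form $\beta(a,b)=\phi(ab)$ for a unique map $\phi$ preserving finite joins.
In other words, multiplication is an isomorphism $S\otimes_S S\to S$.

\subsection{Outline of paper}\mbox{}

\medskip\noindent
{\bf 2.~Near-inverse quantal frames and firmness }
We study the complete versions of near-inverse semirings.
Theorem~\ref{the:firm} says that they are multiplicative exactly when they are firm.

\medskip\noindent
{\bf 3.~Filters and locally compact groupoids }
Theorem~\ref{the:lc} is a duality for a class of locally compact groupoids that contains the coherent ones.
By Theorem~\ref{the:haus}, the class contains every locally compact open $T_0$ groupoid with a Hausdorff space of identities, and for these firmness is redundant.

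\medskip\noindent
{\bf 4.~Non-commutative Stone duality }
Our main result is Theorem~\ref{the:main}: firm near-inverse semirings are dual to coherent groupoids.
Thus every sober groupoid whose compact-open sets form both a basis and a semigroup is covered.
We recover the duality of \cite{LL} from it.
Theorem~\ref{the:boolean} gives simpler axioms when the space of identities is Hausdorff.

\medskip\noindent
{\bf 5.~Localic groupoids and completions }
We characterize the quantales of all open localic groupoids, and construct a firm completion.
An example with five elements shows that firmness cannot be dropped from the main theorem.

\medskip\noindent
{\bf 6.~Cosets }
We show that the inequality $xx^*x\le a$ in (S1) can be sharpened to $xx^*x=x$ when the space of identities is Hausdorff, but not in general.

\begin{center}{\bf Notation}\end{center}
\begin{description}
\item[$\KB(G)$] The compact-open local bisections of $G$.
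\item[$\R(F)$] The right-sided elements in a subset $F$ of a quantal frame.
\item[$\G(Q)$] The groupoid of points of $Q$.
\item[$\widehat Q$] The firm completion $Q\otimes_Q Q$.
\end{description}

\section{Near-inverse quantal frames and firmness}

This section contains the algebra on which the dualities rest.
An {\em involutive quantal frame} is a frame $Q$ that is an involutive semiring whose multiplication preserves all joins in each variable.
It is {\em near-inverse} if the following hold for all $a$ and $b$.
\begin{description}
\item[{\rm (A1)}] $a=\bigvee\{x\colon xx^*x\le a\}$.
\item[{\rm (A2)}] $ab=\bigvee\{xb\colon x\le a,\ x^*x\le bb^*\}$.
\end{description}
Axiom (A1) is axiom (U) of \cite{PR}, and we shall see in Section~5 that these structures are the open quantal frames of that paper.
Balanced maps and firmness are defined as before, using complete lattices and arbitrary joins.
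An element $e$ is {\em right-sided} if $e\top\le e$.
These elements form a subframe $\R(Q)$, which contains every $a\top$.
The {\em dual} of a statement is obtained by applying the involution.

\begin{lemma}\label{le:omega}
If $G$ is an open groupoid, then $\Omega(G)$ is a near-inverse quantal frame.
Its right-sided elements are the sets $\rr^{-1}(E)$ with $E$ open in $G_o$.
\end{lemma}
\begin{proof}
Always $x\subseteq xx^*x$.
If $g\in a$, then $gg^{-1}g\in a$, and by continuity $g$ has an open neighbourhood $x$ with $xx^*x\subseteq a$.
If $g\in a$ and $h\in b$ are composable, then $g^{-1}g=hh^{-1}$ lies in the open set $bb^*$.
So $g$ has an open neighbourhood $x\subseteq a$ with $x^*x\subseteq bb^*$.
The last claim holds because $aG=\rr^{-1}(\rr(a))$.
\end{proof}

For the rest of this section, $Q$ is a near-inverse quantal frame.

\begin{lemma}\label{le:basic} Let $a,b,c\in Q$, and let $e$ be right-sided.
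\begin{enumerate}
\item $a\le aa^*a$. Hence $a\le a\top$ and $a\le\top a$.
\item $ab=\bigvee\{xy\colon x\le a,\ y\le b,\ x^*xy\le b\}$. Every element below $\top b$ is a join of elements $z$ with $z^*z\le b^*b$.
\item $ab\wedge c\le(a\wedge cb^*)b$. In particular, $c\wedge\top b\le cb^*b$.
\item $(e\wedge a)b=e\wedge ab$ and $(a\wedge e^*)b=a(e\wedge b)$.
\item $\beta(a\wedge e^*,b)=\beta(a,e\wedge b)$ for every balanced map $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply (A1) to $aa^*a$.

(2) Write $b$ as a join of elements $y$ with $yy^*y\le b$, and apply (A2) to each $ay$.
This gives the first claim.
Each term $z=xy$ satisfies $z^*z\le y^*b\le b^*b$.
The second claim follows by taking $a=\top$ and using the frame law.

(3) By the dual of (2), $ab$ is a join of products $xy$ with $y\le b$ and $xyy^*\le a$.
By (2), $xy\wedge c$ is a join of elements $z$ with $z^*z\le y^*y$.
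For these, $z\le zz^*z\le(zy^*)y$, where $zy^*\le xyy^*\le a$ and $zy^*\le cb^*$.

(4) By (3), we have $(e\wedge a)b\le e\wedge ab\le(a\wedge eb^*)b\le(a\wedge e)b$.
By the dual of (A2), $(a\wedge e^*)b$ is a join of elements $(a\wedge e^*)y$ with $y\le b$ and $yy^*\le ee^*\le e$.
For these, $y\le yy^*y\le e$.
Thus $(a\wedge e^*)b\le a(e\wedge b)$, and the reverse inequality is dual.

(5) By (A1), every element is a join of products, so we may take $a=xy$.
By (4) and its dual,
$$\beta(xy\wedge e^*,b)=\beta(x,(y\wedge e^*)b)=\beta(x,y(e\wedge b))=\beta(xy,e\wedge b).$$
\end{proof}

\begin{lemma}\label{le:test}
$Q$ is firm if and only if the following holds for every balanced $\beta\colon Q\times Q\to\mathbf 2$:
if $\beta(a,b)=1$ and $ab\le\bigvee_i a_ib_i$, then $\beta(a_i,b_i)=1$ for some $i$.
The same is true of near-inverse semirings, with finite joins.
\end{lemma}
\begin{proof}
The condition is clearly necessary.
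Suppose that it holds, and let $\beta$ be any balanced map.
Composing $\beta$ with the maps to $\mathbf 2$ that vanish exactly on a principal ideal, we see that $ab\le\bigvee a_ib_i$ implies $\beta(a,b)\le\bigvee\beta(a_i,b_i)$.
Every element is a join of products, so $\phi(\bigvee a_ib_i)=\bigvee\beta(a_i,b_i)$ defines the required unique map.
\end{proof}

Let $T$ be the complete lattice generated under joins by symbols $a\otimes b$, subject to the preservation of joins in each variable and to the relations
$$(a\wedge e^*)\otimes b=a\otimes(e\wedge b)\qquad(e\in\R(Q)).$$
It is a pushout of two copies of the frame $Q$ over $\R(Q)$, and so is a frame \cite[Section~2]{PR}.
By Lemma~\ref{le:basic}(4), it is a $Q$-bimodule under $c(a\otimes b)=ca\otimes b$ and $(a\otimes b)c=a\otimes bc$.
By Lemma~\ref{le:basic}(5), each balanced map $\beta$ induces a join-preserving map $\tilde\beta$ on $T$ with $\tilde\beta(a\otimes b)=\beta(a,b)$.
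Define $\delta\colon Q\to T$ by
$$\delta(c)=\bigvee_{xy\le c}x\otimes y.$$
As in \cite{PR}, $Q$ is {\em multiplicative} if $\delta$ preserves all joins.
The first part of the next lemma is the Frobenius law.
It holds whether or not $Q$ is multiplicative.

\begin{lemma}\label{le:frob} Put $\Delta(a,b)=\delta(a)b$.
\begin{enumerate}
\item $\Delta(a,b)=a\delta(b)$, and $\Delta$ is balanced.
\item $a\otimes b\le\Delta(a,b)\le\delta(ab)$.
\item $\tilde\beta(\Delta(a,b))=\beta(a,b)$ for every balanced map $\beta$.
\item If $zz^*z\le a$, then $\delta(zb)\le\Delta(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $T$ we have $x\otimes y=x\otimes(x^*\top\wedge y)$ and $x\otimes vy=(x\wedge\top v^*)\otimes vy$.
So Lemma~\ref{le:basic}(3) and its dual give
\begin{equation}\label{eq:T}
x\otimes y\le x\otimes x^*xy,\qquad x\otimes vy\le xvv^*\otimes vy.
\end{equation}

(1) The element $\delta(a)b$ is the join of the $x\otimes wb$ with $xw\le a$.
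By Lemma~\ref{le:basic}(2), $wb$ is a join of products $vy$ with $v\le w$ and $v^*vy\le b$.
For these,
$$x\otimes vy\le xvv^*\otimes vy\le a(v^*\otimes vy)\le a\delta(b).$$
Thus $\delta(a)b\le a\delta(b)$, and the reverse inequality is symmetric.
The two expressions show that $\Delta$ preserves joins in each variable.
Moreover,
$$\Delta(ab,c)=ab\,\delta(c)=a\,\delta(b)\,c=\delta(a)\,bc=\Delta(a,bc).$$

(2) The second inequality is clear.
If $xx^*x\le a$, then $x\otimes b\le x\otimes x^*xb\le\delta(a)b$ by \eqref{eq:T}.
Now use (A1).

(3) The left side is $\bigvee_{xw\le a}\beta(x,wb)=\bigvee_{xw\le a}\beta(xw,b)=\beta(a,b)$.

(4) Let $xy\le zb$.
We have $x\otimes y=(x\wedge\top y^*)\otimes y$ and $x\wedge\top y^*\le xyy^*\le z\top$.
By the dual of Lemma~\ref{le:basic}(2), $x\wedge\top y^*$ is a join of elements $v$ with $vv^*\le zz^*$.
For these $vv^*z\le a$, and so
$v\otimes y\le v\otimes v^*vy\le v\otimes v^*zb\le\delta(a)b$.
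\end{proof}

\begin{theorem}[Firmness and multiplicativity]\label{the:firm}
A near-inverse quantal frame is multiplicative if and only if it is firm.
\end{theorem}
\begin{proof}
Suppose that $Q$ is firm.
Then $\Delta(a,b)=\phi(ab)$ for some join-preserving $\phi$.
If $xy\le c$, then $x\otimes y\le\phi(xy)\le\delta(c)$ by Lemma~\ref{le:frob}(2).
Taking the join over all such pairs gives $\delta(c)\le\phi(c)\le\delta(c)$.
So $\delta=\phi$ preserves joins.

Suppose that $\delta$ preserves joins.
Then $\delta(ab)=\Delta(a,b)$ by (A1) and parts (2) and (4) of Lemma~\ref{le:frob}.
By part (3), every balanced map satisfies $\beta(a,b)=\tilde\beta\delta(ab)$.
The factorization is unique because every element is a join of products.
\end{proof}

\section{Filters and locally compact groupoids}

We now pass between quantal frames and topological groupoids.
The filters of an involutive quantal frame form a semigroup with involution, where
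$$FF'=\{ab\colon a\in F,\ b\in F'\}^{\uparrow}.$$
In an open groupoid we have $F_g^*=F_{g^{-1}}$.
We also have $F_gF_h=F_{gh}$ whenever $gh$ is defined, because multiplication is continuous and open.

\begin{lemma}\label{le:points} Let $P$ and $P'$ be points of a near-inverse quantal frame.
\begin{enumerate}
\item $PP^*P=P$.
\item $\R(PP^*)=\R(P)$ and $PP^*=\{bb^*\colon b\top\in P\}^{\uparrow}$.
\item $PP^*\subseteq P'P'^*$ if and only if $\R(P)\subseteq\R(P')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The filter $PP^*P$ is generated by the elements $xx^*x$ with $x\in P$. Apply (A1).

(2) Let $e$ be right-sided.
Then $ee^*\le e$, and $aa^*\le e$ implies $a\le aa^*a\le e$.
This proves the first equality.
If $b\in P$, then $b\top\in P$.
If $b\top\in P$, then $P$ contains some $z$ with $zz^*\le bb^*$, by the dual of Lemma~\ref{le:basic}(2).
This proves the second.

(3) This follows from (2).
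\end{proof}

Let $\G(Q)$ be the sober space of points of $Q$, with open sets $X_a=\{P\colon a\in P\}$.
Put $\dd(P)=P^*P$ and $\rr(P)=PP^*$.

\begin{proposition}\label{prop:groupoid}
Let $Q$ be a firm near-inverse quantal frame.
Then $\G(Q)$ is a topological groupoid, with inverse $P^*$ and with product $PP'$ defined when $\dd(P)=\rr(P')$.
\end{proposition}
\begin{proof}
Suppose that $\dd(P)=\rr(P')$.
By Lemma~\ref{le:points}(3), a right-sided element $e$ lies in $P'$ if and only if $e^*\in P$.
So there is a join-preserving $\gamma\colon T\to\mathbf 2$ such that $\gamma(a\otimes b)=1$ exactly when $a\in P$ and $b\in P'$.
The characteristic function of the filter $PP'$ is $\gamma\delta$, which preserves joins by Theorem~\ref{the:firm}.
Hence $PP'$ is a point.
In particular, $\dd(P)$ and $\rr(P)$ are points, since $\dd(P^*)=\rr(P)$.

We have $\dd(PP')=P'^*(P'P'^*)P'=\dd(P')$, and dually.
The remaining groupoid laws follow from associativity and Lemma~\ref{le:points}(1).
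Inversion is continuous because $X_a^{-1}=X_{a^*}$.
Multiplication is continuous because the inverse image of $X_c$ consists of the composable pairs in $\bigcup_{ab\le c}X_a\times X_b$.
\end{proof}

An involutive quantal frame is {\em stable} if it is continuous and $a'b'\ll ab$ whenever $a'\ll a$ and $b'\ll b$.
Products of Scott-open filters are then Scott-open, by Proposition~\ref{prop:frames}(2).
A {\em stable groupoid} is a sober open groupoid $G$ for which $\Omega(G)$ is stable.
Such a groupoid is locally compact.

\begin{lemma}\label{le:lift}
Let $Q$ be a stable near-inverse quantal frame, and let $P$ and $H$ be points with $\R(P)\subseteq\R(H)$.
Then there is a point $P'\supseteq P$ with $\rr(P')=\rr(H)$.
\end{lemma}
\begin{proof}
Put $U=HH^*$, so that $PP^*\subseteq U$.
The filter $F=UP$ is Scott-open and contains $PP^*P=P$.
Let $e$ be the join of the right-sided elements outside $H$.
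Then $e$ is right-sided and $e\notin H$.
If $e\in F$, then $e\in FP^*=UPP^*\subseteq UU=U$, contrary to $\R(U)=\R(H)$.
So some point $P'\supseteq F$ omits $e$.
Now $\R(P')\subseteq\R(H)=\R(U)\subseteq F\subseteq P'$, and Lemma~\ref{le:points}(3) applies.
\end{proof}

\begin{proposition}\label{prop:rep}
Let $Q$ be a stable firm near-inverse quantal frame.
Then $\G(Q)$ is a stable groupoid, and $a\mapsto X_a$ is an isomorphism from $Q$ to $\Omega(\G(Q))$.
\end{proposition}
\begin{proof}
The map is an isomorphism of frames by Proposition~\ref{prop:frames}(3), and it preserves the involution.
Clearly $X_aX_b\subseteq X_{ab}$.
By Lemma~\ref{le:top}(1), only the reverse inclusion remains.

Let $H\in X_{ab}$.
By Lemma~\ref{le:basic}(2), $H$ contains a product $xy$ with $x\le a$ and $x^*xy\le b$.
Let $e$ be the largest right-sided element outside $H$.
Then $x\nleq e$, so some point $P$ contains $x$ and omits $e$.
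Thus $\R(P)\subseteq\R(H)$.
By Lemma~\ref{le:lift}, we may enlarge $P$ so that $\rr(P)=\rr(H)$.
The point $P^*H$ contains $x^*xy$, and therefore $b$.
Hence $H=P(P^*H)\in X_aX_b$.
\end{proof}

In the other direction we must show that $\Omega(G)$ is firm.
This fails for some open groupoids; see Examples~\ref{ex:notfirm}.
The difficulty is to find a composable pair on which a given balanced map is supported.

\begin{proposition}\label{prop:isfirm}
If $G$ is a stable groupoid, then $\Omega(G)$ is firm.
\end{proposition}
\begin{proof}
Let $\beta$ be a balanced map to $\mathbf 2$.
For filters, write $F\bowtie F'$ if $\beta(x,y)=1$ for all $x\in F$ and $y\in F'$.
Then $FF'\bowtie F''$ if and only if $F\bowtie F'F''$.

\smallskip
{\em Claim. If $F_g\bowtie F'$ and $F'$ is Scott-open, then there is $h$ such that
$$F_g\bowtie F_h,\qquad F_{\dd(g)}F'\subseteq F_h,\qquad \dd(g)\sqsubseteq\rr(h).$$
If $F'=F_{h'}$ with $\rr(h')\sqsubseteq\dd(g)$, then also $h'\sqsubseteq h$.}

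The filter $F=F_{\dd(g)}F'$ is Scott-open, and $F_g\bowtie F$ because $F_g=F_gF_{\dd(g)}$.
The set
$$I=\{y\colon\beta(x,y)=0\text{ for some }x\in F_g\}$$
is directed and misses $F$, so $\bigvee I\notin F$.
Choose a point $F_h\supseteq F$ that omits $\bigvee I$.
Then $F_g\bowtie F_h$.
If $E\subseteq G_o$ is an open neighbourhood of $\dd(g)$, then $\rr^{-1}(E)\in F$, and so $\rr(h)\in E$.
In the last case, $F_{h'}=F_{\rr(h')}F_{h'}\subseteq F$.
This proves the claim, and its mirror image holds by symmetry.

\smallskip
Now let $\beta(a,b)=1$.
Choose $y'\ll y$ with $yy^*y\subseteq b$ and $\beta(a,y')=1$.
Since $y'\subseteq y\top$, Lemma~\ref{le:basic}(5) gives $\beta(a\cap\top y^*,y')=1$.
Hence there is $g_0\in a\cap\top y^*$ that lies in no $x$ with $\beta(x,y')=0$.
Choose a Scott-open filter $F'$ with $y\in F'\subseteq(y')^{\uparrow}$.
Then $F_{g_0}\bowtie F'$ and $\dd(g_0)\in yy^*$.
The claim gives $h_0\in yy^*y\subseteq b$ with $F_{g_0}\bowtie F_{h_0}$ and $\dd(g_0)\sqsubseteq\rr(h_0)$.

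Applying the mirror image and the claim alternately, we obtain chains $g_0\sqsubseteq g_1\sqsubseteq\cdots$ and $h_0\sqsubseteq h_1\sqsubseteq\cdots$ such that
$$F_{g_n}\bowtie F_{h_n},\qquad\dd(g_n)\sqsubseteq\rr(h_n)\sqsubseteq\dd(g_{n+1}).$$
The union of a chain of points is a point.
By sobriety there are $g\in a$ and $h\in b$ with $F_g=\bigcup F_{g_n}$ and $F_h=\bigcup F_{h_n}$.
Then $F_g\bowtie F_h$.
The identities $\dd(g)$ and $\rr(h)$ have the same neighbourhoods, and so are equal.

Put $k=gh$.
For any factorization $k=g'h'$ we have $F_{g'}=F_{\rr(k)}F_{g'}$.
Thus $F_{g'}\bowtie F_{h'}$ if and only if $F_{\rr(k)}\bowtie F_k$, a condition that depends only on $k$.
It holds for $g$ and $h$, and hence for every factorization.
If $ab\subseteq\bigcup a_ib_i$, then $k\in a_ib_i$ for some $i$, and so $\beta(a_i,b_i)=1$.
Now apply Lemma~\ref{le:test}.
\end{proof}

For a stable groupoid $G$, the map $g\mapsto F_g$ is a homeomorphism onto $\G(\Omega(G))$ by sobriety.
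It preserves products and inverses, and hence $\dd$ and $\rr$, so it is an isomorphism of groupoids.
Together with Lemma~\ref{le:omega} and Propositions~\ref{prop:rep} and~\ref{prop:isfirm}, this gives our first duality.
Morphisms are added in Proposition~\ref{prop:morphisms}.

\begin{theorem}[Duality for stable groupoids]\label{the:lc}
The constructions $\Omega$ and $\G$ are mutually inverse, up to isomorphism, between stable groupoids and stable firm near-inverse quantal frames.
\end{theorem}

Recall that a frame is {\em regular} if each $e$ is the join of those $e'$ for which some $t$ satisfies $t\wedge e'=0$ and $t\vee e=\top$.

\begin{lemma}\label{le:regular}
Let $Q$ be a stable near-inverse quantal frame.
If $\R(Q)$ is regular, then $Q$ is firm.
\end{lemma}
\begin{proof}
We use Lemma~\ref{le:test}.
Let $\beta(a,b)=1$ and $ab\le\bigvee a_ib_i$.
Choose $a'\ll a$ and $b'\ll b$ with $\beta(a',b')=1$.
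Each $a_i$ is a join of elements $z$ with $zz^*z\le a_i$.
By regularity applied to $z\top$, each such $z$ is a join of elements $w$ for which there is a right-sided $t$ with $t\wedge w=0$ and $t\vee z\top=\top$.
Since $a'b'\ll ab$, finitely many suffice to give
$$a'b'\le w_1b_{i(1)}\vee\dots\vee w_nb_{i(n)}.$$
Let $z_k$ and $t_k$ be the elements associated with $w_k$.

For each $k$, the top is a join of elements $y$ with $yy^*w_k\le a_{i(k)}$.
Indeed $t_k^*w_k=\top(t_k\wedge w_k)=0$, while $z_k\top$ is a join of elements $y$ with $yy^*\le z_kz_k^*$.
By the frame law, $\top$ is the join of those $y$ that satisfy the inequality for every $k$.
Let $u$ be the join of the corresponding elements $yy^*$.
Then $uw_k\le a_{i(k)}$, and $a'=\bigvee(a'\wedge y)\le ua'$ by Lemma~\ref{le:basic}(1).
Hence $\beta(u,a'b')=\beta(ua',b')=1$.
So for some $k$,
$$1=\beta(u,w_kb_{i(k)})=\beta(uw_k,b_{i(k)})\le\beta(a_{i(k)},b_{i(k)}).$$
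\end{proof}

\begin{theorem}[Hausdorff spaces of identities]\label{the:haus}
Under $\Omega$ and $\G$, the locally compact open $T_0$ groupoids with $G_o$ Hausdorff correspond to the stable near-inverse quantal frames with $\R(Q)$ regular.
\end{theorem}
\begin{proof}
Such a groupoid is sober by Lemma~\ref{le:top}.
Its composable pairs form a closed subset of $G\times G$, so products of compact sets are compact.
In a locally compact space, $a'\ll a$ means that a compact set lies between $a'$ and $a$.
Thus $G$ is stable.
The space $G_o$ is Hausdorff and is an open continuous image of $G$, so it is locally compact and hence regular.
Also $\R(\Omega(G))\cong\Omega(G_o)$.
The converse follows from Lemma~\ref{le:regular} and Theorem~\ref{the:lc}, since a regular $T_0$ space is Hausdorff.
\end{proof}

This class contains all Lie groupoids and all locally compact Hausdorff groupoids with a Haar system.

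\section{Non-commutative Stone duality}

We now specialize to compact-open sets and bring in morphisms.
Let $S$ be a distributive involutive semiring.
With the product $IJ=\{ab\colon a\in I,\ b\in J\}^{\downarrow}$, the frame $\Idl(S)$ is an involutive quantal frame.
We identify $S$ with its set of compact elements.
Then $I\ll J$ means that $I\le a\le J$ for some $a\in S$, and so $\Idl(S)$ is stable.

\begin{lemma}\label{le:idl}
$S$ is near-inverse if and only if $\Idl(S)$ is.
In that case, $S$ is firm if and only if $\Idl(S)$ is.
\end{lemma}
\begin{proof}
Axioms (A1) and (A2) give (S1) and (S2), since every ideal is a join of compact elements and a cover of a compact element has a finite subcover.
Conversely, (S1) and (S2) give (A1) and (A2) on taking joins over $a\in I$ and $b\in J$.

Balanced maps $S\times S\to\mathbf 2$ extend uniquely to ideals by $\beta(I,J)=\bigvee_{a\in I,b\in J}\beta(a,b)$, and all balanced maps from $\Idl(S)\times\Idl(S)$ to $\mathbf 2$ arise in this way.
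By compactness of the products $ab$, the two forms of the test in Lemma~\ref{le:test} agree.
\end{proof}

\begin{proposition}\label{prop:objects}
If $G$ is a coherent groupoid, then $G$ is stable and $\K(G)$ is a firm near-inverse semiring.
Every firm near-inverse semiring $S$ is isomorphic to $\K(G)$ for the coherent groupoid $G=\G(\Idl(S))$.
\end{proposition}
\begin{proof}
If $G$ is coherent, then it is open and $\Omega(G)\cong\Idl(\K(G))$.
So $G$ is stable, and Theorem~\ref{the:lc} and Lemma~\ref{le:idl} apply.
Given $S$, the same two results yield an isomorphism $\Idl(S)\cong\Omega(G)$.
It carries $S$ onto $\K(G)$, which is therefore a basis closed under products.
\end{proof}

A {\em lax morphism} of near-inverse quantal frames is a map $\phi$ that preserves joins and the involution and satisfies the following.
\begin{description}
\item[{\rm (M1)}] $\phi(a)\phi(b)\le\phi(ab)$.
\item[{\rm (M2)}] If $t\le\phi(a),\phi(b)$, then $t\le\phi(c)$ for some $c\le a,\,bb^*a$.
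\end{description}
Lax morphisms of near-inverse semirings are defined in the same way, with finite joins.
As in \cite{LL}, we call $\phi$ {\em callitic} if every element of the codomain lies below some $\phi(a)$, and we may take $c\le a,b$ in (M2).
For frames, this says that $\phi$ preserves finite meets.
Passing to ideals identifies the lax morphisms of semirings with the lax morphisms of their ideal frames that preserve compact elements.
Callitic morphisms correspond to callitic morphisms.

A {\em relational functor} from $H$ to $G$ is a subgroupoid $\rho\subseteq H\times G$, possibly empty, that relates each identity of $H$ to at most one identity of $G$.
Each set $\rho(h)=\{g\colon(h,g)\in\rho\}$ then lies in a single hom-set.
Put
$$\rho^{-1}(a)=\{h\colon\rho(h)\cap a\ne\emptyset\}.$$
We call $\rho$ {\em continuous} if $\rho^{-1}$ preserves open sets and each $\rho(h)$ is closed in its hom-set.
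It is {\em coherent} if, in addition, $\rho^{-1}$ preserves compact-open sets.
To compose continuous relational functors, compose the relations and then close each value in its hom-set.
Taking closures does not change inverse images of open sets, so $(\sigma\rho)^{-1}=\rho^{-1}\sigma^{-1}$ on open sets.

\begin{proposition}\label{prop:morphisms}
Let $G$ and $H$ be stable groupoids.
\begin{enumerate}
\item The map $\rho\mapsto\rho^{-1}$ is a bijection from the continuous relational functors $H\to G$ to the lax morphisms $\Omega(G)\to\Omega(H)$.
\item If $g$ lies in the closure of $\rho(h)$ in $G$, then $g\sqsubseteq g'$ for some $g'\in\rho(h)$.
\item $\rho^{-1}$ is callitic if and only if $\rho$ is the graph of a continuous functor.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\rho$ be given.
If $(h,g),(h',g')\in\rho$ and $hh'$ is defined, then so is $gg'$, and $(hh',gg')\in\rho$.
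This gives (M1).
If $g\in a$ and $g'\in b$ both lie in $\rho(h)$, then $g=g'g'^{-1}g\in a\cap bb^*a$.
This gives (M2).
Unions and the involution are clearly preserved.

Now let $\phi$ be a lax morphism.
Since it preserves unions, each $h\in H$ determines a closed set $C(h)\subseteq G$ such that
$$h\in\phi(a)\iff a\cap C(h)\ne\emptyset.$$
We have $C(h^{-1})=C(h)^{-1}$.
By (M1) and continuity of multiplication, $C(h)C(h')\subseteq C(hh')$ whenever $hh'$ is defined.
In particular, $\rr(C(h))\subseteq C(\rr(h))$ and $\dd(C(h))\subseteq C(\dd(h))$.

Let $y\in H_o$ with $C(y)\neq\emptyset$.
The set $C(y)\cap G_o=\rr(C(y))$ is non-empty and closed in $G_o$.
By (M2), $\phi(e)\cap\phi(e')=\phi(e\cap e')$ for right-sided $e$ and $e'$, so this set is irreducible.
Let $f(y)$ be its generic point.
Thus $\rr(g)\sqsubseteq f(\rr(h))$ and $\dd(g)\sqsubseteq f(\dd(h))$ for all $g\in C(h)$.
Define
$$\rho(h)=\{g\in C(h)\colon\rr(g)=f(\rr(h)),\ \dd(g)=f(\dd(h))\}.$$
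This is a relational functor whose values are closed in their hom-sets.

Let $g\in C(h)$.
The filter $F=F_{f(\rr(h))}F_gF_{f(\dd(h))}$ is Scott-open and contains $F_g$.
Each of its members meets $C(h)$, by (M1) applied to $h=\rr(h)\,h\,\dd(h)$.
So there is $g'\in C(h)$ with $F\subseteq F_{g'}$.
The right-sided elements of $F_{f(\rr(h))}$ lie in $F$, whence $f(\rr(h))\sqsubseteq\rr(g')$, and equality follows.
The same holds for $\dd$.
Thus $g\sqsubseteq g'\in\rho(h)$.
It follows that $\phi=\rho^{-1}$, and so $\rho$ is continuous.

If we start from $\phi=\sigma^{-1}$, then $C(h)$ is the closure of $\sigma(h)$, and $f(y)$ is the identity that $\sigma$ relates to $y$.
Since $\sigma(h)$ is closed in its hom-set, we recover $\rho=\sigma$.
This proves (1) and (2).

Finally, $\phi$ preserves finite meets if and only if every $C(h)$ is irreducible, that is, every $\rho(h)$ is irreducible.
Hom-sets are Hausdorff, so this says that every $\rho(h)$ is a singleton.
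\end{proof}

In particular, lax morphisms of firm near-inverse semirings are closed under composition.
Propositions~\ref{prop:objects} and~\ref{prop:morphisms} show that the contravariant functor $\K$ is essentially surjective, full and faithful.
This is our main theorem.

\begin{theorem}[Stone duality for coherent groupoids]\label{the:main}
The category of firm near-inverse semirings and lax morphisms is dually equivalent to the category of coherent groupoids and coherent relational functors.
The callitic lax morphisms correspond to the coherent continuous functors.
\end{theorem}

We turn to special cases.
A relational functor $\rho$ is {\em star surjective} if, whenever $y\in H_o$ and $(y,\dd(g))\in\rho$, there is $h$ with $\dd(h)=y$ and $(h,g)\in\rho$.
It is {\em star injective} if there is always at most one such $h$.

\begin{lemma}\label{le:star}
Let $\rho$ be a coherent relational functor from $H$ to $G$, where both groupoids are coherent.
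Suppose that $G$ is \'etale or that $G_o$ is Hausdorff.
Then $\phi=\rho^{-1}$ preserves products if and only if $\rho$ is star surjective.
\end{lemma}
\begin{proof}
Suppose that $\rho$ is star surjective, and let $(h,g_1g_2)\in\rho$ with $g_1\in a$ and $g_2\in b$.
Choose $(h_2,g_2)\in\rho$ with $\dd(h_2)=\dd(h)$.
Then $(hh_2^{-1},g_1)\in\rho$, and so $h\in\phi(a)\phi(b)$.

Conversely, let $(y,\dd(g))\in\rho$ with $y\in H_o$.
For each compact-open $a\ni g$ we have $y\in\phi(a^*a)=\phi(a)^*\phi(a)$.
So $\phi(a)$ meets the closed set $\{h\colon\dd(h)\sqsubseteq y\}$.
The compact-open sets $\phi(a)$ generate a Scott-open filter, so some $h$ in this closed set lies in all of them.
By the dual of Lemma~\ref{le:lift}, we may assume that $\dd(h)=y$.
Now $g$ is in the closure of $\rho(h)$, so $g\sqsubseteq g'$ for some $g'\in\rho(h)$.
Here $\dd(g')=\dd(g)$.
Under either hypothesis the fibres of $\dd$ in $G$ are $T_1$, and so $g=g'$.
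\end{proof}

We can now locate the duality of \cite{LL} inside Theorem~\ref{the:main}.
The spectral groupoids of \cite{LL} are exactly the \'etale coherent groupoids; see \cite[Sections 3 and 4.1]{LL}.
For such a groupoid, $\K(G)$ consists of the finite unions of members of $\KB(G)$, and
$$\KB(G)=\{s\in\K(G)\colon s^*sb\le b\text{ and }ss^*b\le b\text{ for all }b\in\K(G)\}.$$
A morphism $\theta\colon\KB(G)\to\KB(H)$ of distributive inverse semigroups extends to $\K(G)$ by $\bigcup s_i\mapsto\bigcup\theta(s_i)$.
This is well defined, since a member of $\KB(G)$ contained in $\bigcup s_i$ is a finite compatible join of members each contained in some $s_i$.
The extension preserves products.
It satisfies (M2) because $\theta(s)\cap\theta(t)\subseteq\theta(tt^*s)$ and $tt^*s\subseteq s$.

The maps so obtained are the lax morphisms that preserve products and local bisections.
Preserving local bisections is clearly equivalent to star injectivity.
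By Lemma~\ref{le:star}, these maps therefore correspond to the star bijective coherent relational functors, as in \cite{KL}.
The callitic ones correspond to the coherent continuous covering functors, which is the theorem of Lawson and Lenz.

When the space of identities is Hausdorff, both (S2) and firmness can be replaced by one axiom.
\begin{description}
\item[{\rm (S3)}] For all $a$ and $b$, the element $a$ is a finite join of elements $x$, each of which satisfies $xb=0$ or $x^*x\le bb^*$.
\end{description}

\begin{theorem}[Stone duality over Boolean spaces]\label{the:boolean}
Theorem~\ref{the:main} restricts to a duality between the distributive involutive semirings satisfying {\rm (S1)} and {\rm (S3)}, and the open $T_0$ groupoids with a basis of compact-open sets and a Hausdorff space of identities.
The non-zero semirings without zero divisors among these correspond to the totally disconnected locally compact groups.
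\end{theorem}
\begin{proof}
Such a groupoid is stable by Theorem~\ref{the:haus}, and hence coherent.
If $b$ is compact-open, then $\rr(b)$ is clopen.
So each $g\in a$ has a compact-open neighbourhood $x\subseteq a$ such that either $\dd(x)$ misses $\rr(b)$ or $x^*x\subseteq bb^*$.
This gives (S3).

Conversely, (S3) implies (S2), so $Q=\Idl(S)$ is stable and near-inverse.
For $b\in S$, let $t$ be the join in $Q$ of all $y$ with $y^*b=0$.
It is right-sided, and $t\wedge b\top\le bb^*t=0$.
By (S3), $\top$ is a join of elements $y$ with $y^*b=0$ or $yy^*\le bb^*$.
In the second case $y\le yy^*y\le b\top$, and so $t\vee b\top=\top$.
Thus $b\top$ is complemented in $\R(Q)$.
Every right-sided element is a join of elements $b\top$, so $\R(Q)$ is regular.
Now apply Lemma~\ref{le:regular} and Theorem~\ref{the:haus}.

Finally, a non-empty Hausdorff space $G_o$ is a single point if and only if any two of its non-empty open sets meet.
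This says that $\K(G)$ has no zero divisors.
\end{proof}

\section{Localic groupoids and completions}

In this section no compactness is assumed.
Protin and Resende call an involutive quantal frame {\em open} if it satisfies (A1) and the following conditions.
\begin{description}
\item[{\rm (B)}] $b(a\top\wedge c)=(b\wedge\top a^*)c$.
\item[{\rm (O)}] $(a\top\wedge b)c=a\top\wedge bc$.
\item[{\rm (R)}] $\upsilon(a)=\bigvee\{x\colon xx^*\le a\}$ is right-sided.
\end{description}
They prove that, up to isomorphism, open localic groupoids correspond bijectively to multiplicative open quantal frames \cite[Section~2]{PR}.

\begin{theorem}[Quantales of open localic groupoids]\label{the:localic}
An involutive quantal frame is open if and only if it is near-inverse.
It is the quantale of an open localic groupoid if and only if it is near-inverse and firm.
\end{theorem}
\begin{proof}
In a near-inverse quantal frame, (B) and (O) hold by Lemma~\ref{le:basic}(4), and (R) holds by the dual of Lemma~\ref{le:basic}(2).
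Conversely, in an open quantal frame (R) gives $b\top\le\upsilon(bb^*)$.
So $a\wedge\top b^*$ is a join of elements $x$ with $x^*x\le bb^*$.
By (A1) we have $b\le b\top$, and then (B) gives $ab=(a\wedge\top b^*)b$.
Thus (A2) holds.
The second statement follows from Theorem~\ref{the:firm} and the result just quoted.
\end{proof}

Firmness can always be achieved in a universal way.
Let $Q$ be near-inverse, and let $(a,b)\mapsto[a,b]$ be the universal balanced map, with codomain $\widehat Q=Q\otimes_QQ$.
Let $\mu\colon\widehat Q\to Q$ be the join-preserving surjection with $\mu[a,b]=ab$.
Define
$$st=[\mu(s),\mu(t)],\qquad[a,b]^*=[b^*,a^*].$$
This product preserves joins in each variable, and it is associative because $[\,,]$ is balanced.
The map $\mu$ is a {\em homomorphism}, meaning that it preserves joins, products and the involution.

\begin{theorem}[Firm completions]\label{the:completion}
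Let $Q$ be a near-inverse quantal frame.
Then $\widehat Q$ is a firm near-inverse quantal frame, and so is the quantale of an open localic groupoid.
Every homomorphism from a firm near-inverse quantal frame to $Q$ lifts uniquely along $\mu$ to a homomorphism.
\end{theorem}
\begin{proof}
Let $\pi\colon T\to\widehat Q$ be the map induced by $[\,,]$, and regard $\Delta$ as a join-preserving map $\widehat Q\to T$.
By Lemma~\ref{le:frob}, $\pi\Delta=\mathrm{id}$ and $\Delta\pi\ge\mathrm{id}$.
So $\Delta$ is injective and right adjoint to $\pi$.
It therefore embeds $\widehat Q$ in the frame $T$, preserving joins and meets.
Thus $\widehat Q$ is a frame.

It suffices to check (A1) for $s=[a,b]$.
Put $v=a\wedge\top b^*\le abb^*$.
Then
$$s=[v,b]\le[vv^*,vb]\le[abb^*a^*,ab]=ss^*s.$$
Applying (A1) twice, $a$ is a join of elements $x$ with $xx^*xx^*x\le a$.
Also $[x,b]=[x,x^*\top\wedge b]$ is a join of elements $s'=[x,y]$ with $y\le b$ and $yy^*\le x^*x$.
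For these, $s's'^*s'=[xyy^*x^*x,y]\le s$.

For (A2), let $s=[a,b]$ and $c=\mu(t)$, so that $st=[a,bc]$.
Write $c$ as a join of elements $z$ with $zz^*z\le c$.
By (A2), $[a,bz]$ is a join of elements $[a,b'z]=[ab',z]$ with $b'\le b$ and $b'^*b'\le zz^*$.
By Lemma~\ref{le:basic}(2), $ab'$ is a join of products $xy$ with $x\le a$, $y\le b'$ and $(xy)^*xy\le b'^*b'\le zc^*$.
Put $s'=[x,y]\le s$.
Then $[xy,z]\le s't$, so $st$ is the join of the elements $s't$.
By Lemma~\ref{le:frob}(4),
$$s'^*s'=[(xy)^*,xy]\le\pi\delta(zc^*)\le\pi\Delta(c,c^*)=[c,c^*]=tt^*.$$

Let $\beta$ be a balanced map on $\widehat Q$.
Every element is a join of products, and $\beta(s,tt')=\beta(st,t')$ depends on $s$ only through $\mu(s)$.
The same holds in the second variable.
So $\beta$ descends to a balanced map on $Q$, and hence factors through $[\mu(s),\mu(t)]=st$.
Thus $\widehat Q$ is firm.

Finally, a lift of a homomorphism $\psi$ must send $ab$ to $[\psi(a),\psi(b)]$.
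If the domain is firm, this formula defines a join-preserving map.
It lifts $\psi$, and it is a homomorphism by the definition of the operations on $\widehat Q$.
\end{proof}

\begin{examples}\label{ex:notfirm}
Let $q\colon Q'\to Q$ be a surjective homomorphism of involutive quantal frames, where $Q'$ is firm and near-inverse.
Then $Q$ is near-inverse.
Suppose that each product $ab$ in $Q'$ depends only on $q(a)$ and $q(b)$.
Then $(q(a),q(b))\mapsto ab$ is the universal balanced map on $Q$.
So $\widehat Q\cong Q'$, and $Q$ is not firm unless $q$ is injective.
\begin{enumerate}
\item Let $X=\{p,\eta\}$ be the Sierpi\'nski space, with $\eta$ open, and let $G=X\times X$ be the pair groupoid.
Composing through $\eta$ shows that $ab=\rr(a)\times\dd(b)$ for non-empty open $a$ and $b$.
Restriction to the subspace $Y=G\setminus\{(p,p)\}$ identifies only the open sets $Y$ and $G$, and these have the same projections.
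So $\Omega(Y)$ is a quotient of $\Omega(G)$ of the above kind.
It is a near-inverse semiring with five elements that is not firm, and hence is not $\K(H)$ for any coherent groupoid $H$.

\item The sum of two open subsets of $\mathbb R$ depends only on their closures.
So restriction $\Omega(\mathbb R)\to\Omega(\mathbb Q)$ is a homomorphism of the above kind.
The topology of the group $\mathbb Q$ is therefore not firm, and its firm completion is $\Omega(\mathbb R)$.
\end{enumerate}
\end{examples}

\section{Cosets}

Call a subset $c$ of a groupoid a {\em coset} if $cc^*c=c$.
Local bisections are cosets, and so are the cosets of subgroups of a group.
One might hope to base the duality on compact-open cosets, as in \cite{MN}.
We show that they form a basis when $G_o$ is Hausdorff, but not in general.
For open groupoids with a locally profinite space of arrows, a theorem of van Dantzig type related to the next result was proved by Kaminski \cite{Ka}.

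\begin{proposition}\label{prop:cosets}
Let $G$ be a coherent groupoid with $G_o$ Hausdorff.
Then the compact-open cosets form a basis.
Hence, in Theorem~\ref{the:boolean}, axiom {\rm (S1)} may be replaced by the condition that every element is a finite join of elements $x$ with $x=xx^*x$.
\end{proposition}
\begin{proof}
Let $b$ be an open neighbourhood of $g$, and let $D$ be the hom-set of $g$.
It is closed, and it is a translate of the isotropy group at $\dd(g)$, which is totally disconnected and locally compact.
By van Dantzig's theorem, that group has a compact-open subgroup $K$ with $gK\subseteq b$.
Choose a compact-open $a\subseteq b$ with $a\cap D=gK$.

Consider the triples $(g_1,g_2,g_3)\in a^3$ for which $g_1g_2^{-1}g_3$ is defined and lies outside $a$.
They form a closed subset $Z$ of $a^3$ that misses $D^3$.
The image of $Z$ in $G_o^6$ under the range and domain maps is compact, and so closed.
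Hence there are clopen sets $E\ni\rr(g)$ and $E'\ni\dd(g)$ such that $Z$ misses $c^3$, where
$$c=a\cap\rr^{-1}(E)\cap\dd^{-1}(E').$$
Then $c$ is a compact-open coset with $g\in c\subseteq b$.
\end{proof}

\begin{example}
Let $C$ be the Cantor set, and let $N\subseteq C\times C$ be the kernel of a continuous surjection $C\to[0,1]$.
Let $G$ be the pair groupoid $C\times C$ with one new identity $\infty$ adjoined.
Its open sets are the open subsets of $C\times C$, together with the sets $W\cup\{\infty\}$ where $W\supseteq N$ is open.

As $V$ runs over the clopen sets containing $N$, the compact sets $VV$ decrease to $NN=N$.
So each open $W\supseteq N$ contains some $VV$, and multiplication is continuous at $(\infty,\infty)$.
Thus $G$ is a topological groupoid.
It is sober, because $C\times C$ is an open Hausdorff subspace whose complement is a point.
The compact-open sets are the clopen sets $V\subseteq C\times C$ and the sets $V\cup\{\infty\}$ with $V\supseteq N$ clopen.
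They form a basis closed under products, so $G$ is coherent.

An open coset containing $\infty$ contains every identity.
It therefore restricts to an open equivalence relation on $C$ that contains $N$.
The images of its classes partition $[0,1]$ into finitely many closed sets, so there is only one class.
Thus $G$ is the only open coset containing $\infty$, although $\infty$ has smaller neighbourhoods.
The approximate form of (S1) is therefore needed in Theorem~\ref{the:main}.
\end{example}

\end{document}
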